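# Bilinear bandits with arbitrary arm sets: the exponent is 5/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bilinear bandit, the learner picks arms $x,z$ from two known subsets of $\mathbb R^d$ and observes $x^\top\Theta z$ plus noise, where $\Theta$ is an unknown low-rank matrix. Even for rank one, the minimax regret was only known to lie between $d\sqrt T$ and $d^{3/2}\sqrt T$. We show that it is $d^{5/4}\sqrt T$ up to logarithmic factors. The same holds for every fixed rank under a bounded condition number. For every fixed rank, with no conditioning assumption, finding an $\varepsilon$-optimal pair has minimax sample complexity $d^{5/2}/\varepsilon^2$ up to logarithmic factors. The algorithm alternates between two factors, as does that of Vaswani, Nayer and Eldar for low rank phase retrieval.

## 1. The problem and the results

The learner knows compact sets $\mathcal X,\mathcal Z\subset\mathbb R^d$. In round $t$ it picks $(x_t,z_t)\in\mathcal X\times\mathcal Z$ and observes
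$$y_t=x_t^\top\Theta z_t+\eta_t .$$
The $\eta_t$ are independent, centered and 1-subgaussian. The unknown matrix $\Theta$ has rank at most $r\le d$. Write
$$\|\Theta\|=\max_{x\in\mathcal X,\,z\in\mathcal Z}|x^\top\Theta z|,\qquad \|b\|_{\mathcal X}=\max_{x\in\mathcal X}|\langle x,b\rangle| .$$
We assume only $\|\Theta\|\le1$. This holds under the usual assumption that the arms lie in the unit ball and $\|\Theta\|_F\le1$. The regret is
$$\mathrm{Reg}_T=\mathbb E\sum_{t\le T}\Big(\max_{x,z}x^\top\Theta z-x_t^\top\Theta z_t\Big).$$
A pair is $\varepsilon$-optimal if its mean reward is within $\varepsilon$ of the maximum.

Throughout, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ is the largest absolute entry. The letters $c,C$ denote absolute constants. A tilde hides powers of $\log d$, $\log T$ and $\log(1/\delta)$.

### Previous results

- Jun, Willett, Wright and Nowak [2] introduced the problem. They proved regret $\tilde O(d^{3/2}\sqrt{rT})$ under conditioning assumptions and noted the lower bound $\Omega(d\sqrt T)$. Arguing from the rank-one case, they conjectured that $d^{3/2}$ is optimal.
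- Jang, Jun, Yun and Kang [3] proved $\tilde O(d^{3/2}\sqrt T)$ for all arm sets and ranks, and left the optimal rate open.
- For general matrix-valued actions, Lu, Meisami and Tewari [4] proved $\tilde O(d^{3/2}\sqrt{rT})$ and $\Omega(dr\sqrt T)$.
- When the action sets are Euclidean balls, Lattimore and Hao [5] (symmetric case) and Huang et al. [6] obtained the rank-one rate $\tilde\Theta(d\sqrt T)$.
- Later bounds for general arm sets depend on geometric constants of the set. See [7] and its Table 1. The exponent $5/4$ appears there as an upper bound for one particular matrix action set, the operator-norm ball.

To my knowledge, the best bounds for arbitrary arm sets and fixed rank were the following, up to logarithms. The regret rows assume $T\ge d^{5/2}$.

| Quantity | Previous lower | Previous upper | This paper, both bounds |
|---|---|---|---|
| Regret, rank one | $d\sqrt T$ | $d^{3/2}\sqrt T$ | $d^{5/4}\sqrt T$ |
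| Regret, fixed rank, bounded condition number | $d\sqrt T$ | $d^{3/2}\sqrt T$ | $d^{5/4}\sqrt T$ |
| Samples to find an $\varepsilon$-optimal pair, any fixed rank | $d^2/\varepsilon^2$ | $d^3/\varepsilon^2$ | $d^{5/2}/\varepsilon^2$ |

### New results

**Theorem 1 (lower bound).** Let $d$ be sufficiently large and let $N$ be an integer with $d^3\le N\le e^{\sqrt d}$. There is a set $\mathcal X=\mathcal Z$ of $N$ unit vectors for which the following hold. The noise is standard Gaussian, and the worst case is over rank-one $\Theta$ with $\|\Theta\|_F\le1$.

(a) Let $\varepsilon\le1/10$. Any algorithm using at most $c\,d^2\log N/(\varepsilon\log d)^2$ samples finds an $\varepsilon$-optimal pair with probability at most $1/10$.

(b) Every algorithm has $\mathrm{Reg}_T\ge c\min\{T,\ d\sqrt{T\log N}/\log d\}$.

For $N=\lfloor e^{\sqrt d}\rfloor$, these bounds are of order $d^{5/2}/(\varepsilon\log d)^2$ and $\min\{T,\ d^{5/4}\sqrt T/\log d\}$.

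**Theorem 2 (estimation, any rank).** For all arm sets and all $\varepsilon,\delta\in(0,1)$, there is an algorithm that uses $\tilde O(r^9d^{5/2}/\varepsilon^2)$ samples and returns $\hat\Theta$ with $\|\hat\Theta-\Theta\|\le\varepsilon$, with probability at least $1-\delta$. The pair maximizing $x^\top\hat\Theta z$ is then $2\varepsilon$-optimal.

For the regret bound, suppose the reward matrix $(x^\top\Theta z)_{x\in\mathcal X,z\in\mathcal Z}$ has known rank exactly $r$. Define
$$s_*=\max_{X\in\mathcal X^r,\ Z\in\mathcal Z^r}\sigma_{\min}(X^\top\Theta Z),\qquad \kappa=\|\Theta\|/s_* .$$
For Euclidean unit balls, $\kappa$ is at most the usual condition number $\sigma_1(\Theta)/\sigma_r(\Theta)$. **For rank one, $\kappa=1$ for all arm sets.**

**Theorem 3 (regret).** For all arm sets, there is an algorithm with $\mathrm{Reg}_T=\tilde O(r^6\kappa\,d^{5/4}\sqrt T)$. It does not need to know $\kappa$, $s_*$ or $\|\Theta\|$.

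Theorem 1 also applies to low-rank matrix bandits, with actions $xz^\top$. It improves the bound $\Omega(dr\sqrt T)$ of [4] when $r\ll d^{1/4}/\log d$. In particular, no $\tilde O(\mathrm{poly}(r)\,d\sqrt T)$ guarantee can hold for all action sets.

**What is not settled.** I do not remove $\kappa$ from Theorem 3 when $r\ge2$. Without $\kappa$, exploring with Theorem 2 and then committing gives regret $\tilde O(r^3d^{5/6}T^{2/3})$. The powers of $r$ are not optimized. The upper bounds concern product action sets, and I make no claim of computational efficiency.

### The method

Vaswani, Nayer and Eldar [1] recover a low-rank matrix although no column is measured well enough to be recovered alone. They pool independent measurements of different columns to initialize the shared factor. They then alternate between the two factors, since fixing one makes the problem in the other linear.

Our algorithm also alternates, between rows and columns of the reward matrix. A pooled sample of many rows and columns gives a crude start (Lemma 7). The columns it finds may have size only $\varepsilon/\sqrt d$, and estimating one of them by least squares would take $d^3/\varepsilon^2$ samples. So we use a weaker step, which only finds a row somewhat better than those already known (Lemma 8). This plays the role that the noisy power method plays for balls in [6].

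Here is the intuition for the exponent, which the proofs do not use. Take $e^m$ random arms on each side and a signal of constant size. Direct search costs $d^2m$ samples. Alternation starts to make progress at $d^3/m$ samples, because a richer arm set can align better with a weak estimate. The two costs meet at $m=\sqrt d$.

## 2. Cited facts

Let $g\sim N(0,I_d)$. Call a random vector $\xi$ *$\sigma$-subgaussian* if $\mathbb Ee^{\langle a,\xi\rangle}\le e^{\sigma^2|a|^2/2}$ for all $a$.

**(F1) Kiefer–Wolfowitz** [8]. Suppose a compact set $\mathcal X$ spans $\mathbb R^d$. After an invertible linear change of coordinates, $\mathcal X$ lies in the unit ball, and some distribution $\pi$ on at most $d^2$ of its points has $\mathbb E_\pi xx^\top=I/d$.

**(F2) The $MM^*$ estimate** (Figiel–Tomczak-Jaegermann, Lewis, Pisier; see [9, Chs. 2–3]). Let $K\subset\mathbb R^d$ be a symmetric convex body with gauge $p_K$. There is a symmetric positive definite $H$ with
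$$\mathbb E\,p_K(Hg)\le1,\qquad \mathbb E\max_{x\in K}\langle H^{-1}x,g\rangle\le Cd\log(2d).$$
The usual statement gives an invertible map. Polar decomposition and rotation invariance make it positive definite.

**(F3) Sudakov's inequality** [10, §7.4]. If a finite set $S$ is $\tau$-separated, then $\tau\sqrt{\log|S|}\le C\,\mathbb E\max_{s\in S}\langle s,g\rangle$.

**(F4) Talagrand's comparison** [10, §8.6]. If $\xi$ is $\sigma$-subgaussian and $S$ is bounded, then $\mathbb E\sup_{s\in S}\langle s,\xi\rangle\le C\sigma\,\mathbb E\sup_{s\in S}\langle s,g\rangle$.

**(F5) Uniform convergence** [10, §8.3]. Let $\mu_N$ be the empirical measure of $N$ samples from $\mu$. Over a class of VC dimension $V$, we have $\mathbb E\sup_A|\mu_N(A)-\mu(A)|\le C\sqrt{V/N}$. The sets $\{f>0\}$, for polynomials $f$ of degree at most two on $\mathbb R^d$, have VC dimension $O(d^2)$.

**(F6) Misspecified linear bandits** [11, Prop. 5.1]. Consider $k$ actions with means in $[-1,1]$. Suppose the means are uniformly within $\zeta$ of a linear function of known $p$-dimensional features. Then phased elimination has regret $O\big(\sqrt{pT\log(kT)}+\zeta T\sqrt p\log T\big)$.

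## 3. Proof of the lower bound

Put $m=\log N\le\sqrt d$. In this section, $o(1)$ tends to zero as $d\to\infty$, uniformly in all other parameters.

We first show that little information can be gathered when the factors of $\Theta$ are Gaussian and independent of the arms. We then transfer this to factors drawn from the arm set itself. The transfer is a uniform form of the soft-covering idea from information theory [12].

### 3.1 The arm set

**Lemma 4.** There exist $g_1,\dots,g_N\in\mathbb R^d$ with the following properties, where $a_i=g_i/|g_i|$.

1. For all $i\ne j$, we have $d/2\le|g_i|^2\le2d$ and $|\langle a_i,a_j\rangle|\le1/2$.
2. If $0\preceq Q\preceq I$ and $\operatorname{tr}Q\le m$, then fewer than $d^3$ indices satisfy $a_i^\top Qa_i>13m/d$.
3. Let $\mu_N$ be uniform on the $g_i$, and let $\mu=N(0,I)$. Then $|\mu_N(f>0)-\mu(f>0)|\le Cd/\sqrt N$ for every polynomial $f$ of degree at most two.

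*Proof.* Draw the $g_i$ independently from $\mu$. Property 1 fails with probability at most $CN^2e^{-cd}=o(1)$. Property 3 holds with probability at least $1/2$, by (F5) and Markov's inequality.

For property 2, first fix $Q$. Since $|g_i|$ is independent of $a_i$ and $\mathbb E|g_i|^2=d$, Jensen's inequality gives
$$\mathbb Ee^{(d/4)a_i^\top Qa_i}\le\mathbb Ee^{g^\top Qg/4}=\det(I-Q/2)^{-1/2}\le e^{m/2}.$$
Hence $\mathbb P(a_i^\top Qa_i>12m/d)\le e^{-5m/2}$. The probability that at least $d^3$ indices satisfy this inequality is at most $(Ne^{-5m/2})^{d^3}\le e^{-md^3}$.

The admissible matrices $Q$ have a $1/d$-net in operator norm of size at most $(3d)^{d^2}$. A union bound over the net shows that property 2 fails with probability $o(1)$. ∎

Fix these vectors and set $\mathcal X=\mathcal Z=\{a_1,\dots,a_N\}$.

### 3.2 No arm aligns with a weakly informed posterior mean

Let $\ell=8+3\sqrt{\log d}$.

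**Lemma 5.** Let $u\sim N(0,I)$. For $t\le n$, an experimenter chooses $x_t\in\mathcal X$ and $w_t\in\mathbb R$, using past observations and an independent seed. It observes $w_t\langle x_t,u\rangle+\eta_t$, with independent $\eta_t\sim N(0,1)$. Let $\bar u_t$ be the posterior mean of $u$ after $t$ observations. With probability $1-o(1)$,
$$\|\bar u_t\|_{\mathcal X}\le\ell\quad\text{for every }t\text{ with }\sum_{s\le t}w_s^2\le m .$$

*Proof.* Set the weights to zero from the first round in which the budget $m$ would be exceeded. We may then assume $\sum_{s\le n}w_s^2\le m$ always.

The posterior is $N(\bar u_t,I-Q_t)$, where
$$Q_t=I-\Big(I+\sum_{s\le t}w_s^2x_sx_s^\top\Big)^{-1}.$$
The matrices $Q_t$ are increasing, and they satisfy $0\preceq Q_t\preceq I$ and $\operatorname{tr}Q_t\le m$. Each $Q_t$ is known before observation $t$. Given the past, $\bar u_t-\bar u_{t-1}\sim N(0,Q_t-Q_{t-1})$.

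Consider any martingale that starts at zero and has conditionally Gaussian increments of total conditional variance at most $V$. By the exponential maximal inequality, its absolute value ever exceeds $s$ with probability at most $2e^{-s^2/(2V)}$.

For $x\in\mathcal X$, let $\tau_x$ be the first $t$ with $x^\top Q_tx>13m/d$. The event $\{\tau_x=t\}$ is known before observation $t$. Split the martingale $\langle x,\bar u_t\rangle$ into an early part, made of the increments before $\tau_x$, and a late part, made of the rest.

The early part has total variance at most $13m/d\le13/m$. So the probability that it exceeds 8 in absolute value for some arm is at most $2Ne^{-64m/26}=o(1)$.

The late part has total variance at most 1, and it vanishes unless $\tau_x\le n$. Condition on the history before round $\tau_x$. The probability that the late part exceeds $3\sqrt{\log d}$ in absolute value for some arm is then at most
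$$2d^{-9/2}\sum_{x\in\mathcal X}\mathbb P(\tau_x\le n)=2d^{-9/2}\,\mathbb E\,\#\{x:x^\top Q_nx>13m/d\}\le2d^{-3/2}.$$
The last step uses Lemma 4(2). ∎

### 3.3 The bilinear experiment

Fix $\Delta\le1/2$, put $\lambda=\Delta/d$, and let $\Theta=\lambda uv^\top$.

**Lemma 6.** Suppose $n\Delta^2\le c_1d^2m/\log^2d$, for a small absolute constant $c_1$. Draw $u,v$ independently from $\mu_N$. Any algorithm using $n$ samples outputs the arm $u/|u|$ with probability at most $1/10$.

*Proof.* Write $p_t=\langle x_t,u\rangle$ and $q_t=\langle z_t,v\rangle$. Let $\mathbb P_0$ be the law of the transcript, including the seed, when $\Theta=0$. The likelihood ratio of $(u,v)$ against $\mathbb P_0$ is
$$L(u,v)=\exp\sum_{t\le n}\Big(\lambda p_tq_ty_t-\tfrac12\lambda^2p_t^2q_t^2\Big).$$
Put $M=N^{1/10}$.

*Step 1: Gaussian factors.* First draw $u,v$ independently from $\mu$. We show that $L(u,v)\le M$ with probability at least $0.98-o(1)$.

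Let $\bar u_t$ be the mean of $u$ given $v$, the seed and the first $t$ observations. Define $\bar v_t$ symmetrically. Treating $v$ as part of the seed, Lemma 5 applies to $\bar u_t$ with $w_t=\lambda q_t$. Likewise, it applies to $\bar v_t$ with $w_t=\lambda p_t$.

Let $G_t$ be the event that $\|\bar u_{t-1}\|_{\mathcal X}\le\ell$ and $\|\bar v_{t-1}\|_{\mathcal X}\le\ell$. Given $v$ and the past, $p_t$ is Gaussian with mean $\langle x_t,\bar u_{t-1}\rangle$ and variance at most 1. Therefore
$$\mathbb E[p_t^4\mathbf 1_{G_t}]\le\mathbb E\big[p_t^4\mathbf 1\{\|\bar u_{t-1}\|_{\mathcal X}\le\ell\}\big]\le\ell^4+6\ell^2+3\le2\ell^4 .$$
The same bound holds for $q_t$. Define
$$Y=\lambda^2\sum_{t\le n}(p_t^2+q_t^2+p_t^2q_t^2)\mathbf 1_{G_t}.$$
By Cauchy–Schwarz, $\mathbb EY\le6\lambda^2n\ell^4$. This is at most $10^{-4}m$ if $c_1$ is small. So with probability at least $0.99-o(1)$, we have $Y\le m/100$ and both conclusions of Lemma 5 hold.

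On this event every $G_t$ holds, by induction. The event $G_1$ holds because $\bar u_0=\bar v_0=0$. If $G_1,\dots,G_t$ hold, then $\lambda^2\sum_{s\le t}p_s^2$ and $\lambda^2\sum_{s\le t}q_s^2$ are both at most $Y\le m$. Lemma 5 then gives $G_{t+1}$.

Consequently $S:=\lambda^2\sum_tp_t^2q_t^2\le m/100$ on this event. Now
$$\log L=S+\Big(\sum_t\lambda p_tq_t\eta_t-S/2\Big).$$
The exponential of the bracket has mean one, so the bracket is at most $\log100$ with probability at least $0.99$. For large $d$ we have $m/100+\log100\le m/10$, which completes Step 1.

*Step 2: factors from the arm set.* If the factors are independent with law $\nu$, then
$$\mathbb P_\nu(L\le M)=\mathbb E_0\iint L\,\mathbf 1\{L\le M\}\,d\nu(u)\,d\nu(v).$$
Moreover,
$$L\,\mathbf 1\{L\le M\}=\int_0^M\big(\mathbf 1\{L>s\}-\mathbf 1\{L>M\}\big)\,ds .$$
For every fixed transcript and fixed $v$, $\log L$ is a polynomial of degree at most two in $u$. The same holds with $u$ and $v$ exchanged.

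By Lemma 4(3), replacing $\mu$ by $\mu_N$ in one factor therefore changes the double integral by at most $2CMd/\sqrt N$. This is $o(1)$ because $N\ge d^3$. Replacing both factors gives $\mathbb P_{\mu_N}(L>M)\le0.03$.

*Step 3: conclusion.* Under $\mathbb P_0$ the output is independent of $u$, so it equals $u/|u|$ with probability at most $1/N$. By change of measure, the success probability under $\mathbb P_{\mu_N}$ is at most $0.03+M/N\le1/10$. ∎

**Proof of Theorem 1.** By Lemma 4(1), $\|\Theta\|_F\le2\Delta\le1$. The pair $(u/|u|,v/|v|)$ has mean $\lambda|u||v|\ge\Delta/2$. Any pair with a different left arm has at most half this mean, so it is suboptimal by at least $\Delta/4$.

For (a), take $\Delta=5\varepsilon$ in Lemma 6.

For (b), take $\Delta=\min\{1/2,\ d\sqrt{c_1m/T}/\log d\}$. Apply Lemma 6 with $x_t$ as the output, for each $t\le T$. The regret averaged over $u,v$ is at least $0.9\,T\Delta/4$. ∎

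**Exact rank $r$.** Add $r-1$ coordinates, add their basis vectors to both arm sets, and use $\Theta\oplus(-\Delta I_{r-1})$. Pairs involving a new arm have known nonpositive means, so they are suboptimal and uninformative. This instance has rank $r$, $\|\Theta\|\le1$ and $\kappa\le4$. Hence the dependence on $d$ and $T$ in Theorem 3 is optimal, up to logarithms, for every fixed rank.

## 4. Proof of Theorem 2

### 4.1 Normalization and basic measurements

We may assume that both arm sets span $\mathbb R^d$. Otherwise, project $\Theta$ onto their spans and add dummy arms spanning the orthogonal complements. Rewards involving dummy arms are known to be zero.

Apply (F1) on each side and transform $\Theta$ so that the rewards are unchanged. Let $K_{\mathcal X}=\operatorname{conv}(\pm\mathcal X)$ and $K_{\mathcal Z}=\operatorname{conv}(\pm\mathcal Z)$. Both lie in the unit ball, so $\|b\|_{\mathcal X}\le|b|$. Everything below stated for columns also holds for rows.

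We can query any $(x,z)\in K_{\mathcal X}\times K_{\mathcal Z}$. Draw independent signed arms with means $x$ and $z$, play them, and multiply the reward by the two signs. The result has mean $x^\top\Theta z$. By Hoeffding's lemma and $\|\Theta\|\le1$, its error is $\sqrt2$-subgaussian.

To measure a column $b=\Theta z$, query $(x,z)$ exactly $\lceil n\pi(x)\rceil$ times for each $x$ in the support of $\pi$. Let $\bar y_x$ be the average and put $\hat b=d\sum_x\pi(x)\bar y_xx$. This uses at most $n+d^2$ samples, and
$$\hat b=b+\xi,\qquad \xi\text{ is }\sigma\text{-subgaussian with }\sigma^2=2d/n. \tag{1}$$
By the standard norm bound for subgaussian vectors, with probability at least $1-\delta'$,
$$\|\hat b-b\|_{\mathcal X}^2\le|\xi|^2\le Cd\,(d+\log(1/\delta'))/n. \tag{2}$$

Set
$$J=\lceil\log_2(2d)\rceil,\qquad R=\sqrt{8dJ}.$$

### 4.2 A pooled starting sample

Let $k_0=\lceil r\log(3R)+\log(1/\delta')\rceil$. For each $j=1,\dots,J$, draw $2^jk_0$ independent arms from $\pi$ and multiply each by the *weight* $2^{-j/2}$. Call the resulting list $P\subset K_{\mathcal X}$ the *pool*. It has at most $8dk_0$ elements, but its squared weights sum to only $Jk_0$.

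**Lemma 7.** With probability at least $1-\delta'$, every $b$ in the column space of $\Theta$ satisfies
$$\|b\|_{\mathcal X}\le|b|\le R\max_{x\in P}|\langle x,b\rangle| .$$

*Proof.* Fix a unit vector $b$. For $x\sim\pi$, the variable $W=\langle x,b\rangle^2$ lies in $[0,1]$ and has mean $1/d$. Let $q(s)=\max\{a:\mathbb P(W\ge a)\ge s\}$. Since $q$ is nonincreasing,
$$\frac1d=\int_0^1q(s)\,ds\le2^{-J}+\sum_{j=1}^J2^{-j}q(2^{-j}).$$
So some $j$ has $2^{-j}q(2^{-j})\ge1/(2dJ)=4/R^2$.

Except with probability $e^{-k_0}$, some arm drawn at level $j$ has $W\ge q(2^{-j})$. Its weighted version has inner product at least $2/R$ with $b$, in absolute value.

Take a union bound over a $1/R$-net of the unit sphere of the column space. The net has at most $(3R)^r$ points. Pool elements have norm at most 1, so the bound $1/R$ follows on the whole sphere. ∎

### 4.3 A weak alternating step

**Lemma 8.** Let $z\in K_{\mathcal Z}$ and $\gamma\in(0,1]$. With $O\big(d^{5/2}\log^2(2d)\log(2/\delta')/\gamma^2\big)$ samples, one can produce a set $S\subset K_{\mathcal X}$ of $O(\log(2/\delta'))$ points with the following property. With probability at least $1-\delta'$, the number $t=\max_{x\in S}|x^\top\Theta z|$ satisfies
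$$\|\Theta z\|_{\mathcal X}\le5t+\sqrt{\gamma t}+\gamma/R. \tag{3}$$

*Proof.* Write $K=K_{\mathcal X}$ and $b=\Theta z$.

*Decomposing $K$.* Take $H$ from (F2), and let $\tau=Cd^{3/4}\log(2d)$ with $C$ large. Let $\mathcal N\subset K$ be a maximal $\tau$-separated set in the metric $|H^{-1}(x-x')|$. By (F2) and (F3), $\log|\mathcal N|\le\sqrt d$.

By maximality, each $x\in K$ can be written as $x=x_0+w$ with $x_0\in\mathcal N$, $w\in2K$ and
$$w^\top H^{-1}w\le|w|\,|H^{-1}w|\le2\tau. \tag{4}$$

*One trial.* Obtain $\hat b=b+\xi$ as in (1), and draw an independent $g\sim N(0,I)$. Let $\omega=C_1\sigma$, with $C_1$ a large constant. Output the two points
$$x^{(1)}\in\arg\max_{x\in\mathcal N}\langle x,\hat b\rangle,\qquad x^{(2)}=\arg\max_{x\in K}\Big\{\langle x,\hat b+\sigma g\rangle-\frac\omega2x^\top H^{-1}x\Big\}.$$

For the analysis, put $e=H(\xi+\sigma g)/\omega$. Consider the events

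- (i) $\langle e,b\rangle\ge0$;
- (ii) $e\in K/2$;
- (iii) $\max_{x\in\mathcal N}|\langle x,\xi\rangle|\le C_1\sigma d^{1/4}$.

By Chebyshev's inequality, $\langle\xi,Hb\rangle\ge-2\sigma|Hb|$ with probability at least $3/4$. So (i) has probability at least $p_0:=\frac34\,\mathbb P(N(0,1)\ge2)$.

By (F2) and (F4), $\mathbb E\,p_K(e)\le C/C_1$. The maximum in (iii) has expectation at most $2\sigma d^{1/4}$. For large $C_1$, Markov's inequality shows that (ii) and (iii) each fail with probability at most $p_0/4$. All three events therefore hold with probability at least $p_0/2$.

Assume they hold, and let $t$ be any upper bound on $\langle x^{(1)},b\rangle$ and $\langle x^{(2)},b\rangle$ with $t\ge0$. Write a maximizer of $\langle x,b\rangle$ over $K$ as $x_0+w$, as in (4). By (iii),
$$\langle x_0,b\rangle\le t+2C_1\sigma d^{1/4}. \tag{5}$$

Now substitute $x=e+y$ in the objective defining $x^{(2)}$. Since $\hat b+\sigma g=b+\omega H^{-1}e$, the objective equals a constant plus
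$$\langle y,b\rangle-\frac\omega2y^\top H^{-1}y,$$
which contains no noise. By (ii), $y=hw$ is feasible for $0<h\le1/4$. Using (i) and (4),
$$t\ge\langle x^{(2)}-e,b\rangle\ge h\langle w,b\rangle-\omega\tau h^2 .$$
Take $h=\min\{1/4,\sqrt{t/(\omega\tau)}\}$, or let $h\downarrow0$ if $t=0$. This gives $\langle w,b\rangle\le4t+2\sqrt{\omega\tau t}$. Adding (5),
$$\|b\|_{\mathcal X}\le5t+2\sqrt{C_1\sigma\tau t}+2C_1\sigma d^{1/4}.$$

This implies (3) once $\sigma\le c\gamma/(d^{3/4}\log(2d))$. By (1), $n=O(d^{5/2}\log^2(2d)/\gamma^2)$ suffices. Finally, let $S$ collect the outputs of $O(\log(2/\delta'))$ independent trials. ∎

### 4.4 Choosing which columns to improve

The next lemma uses the maximal-volume principle of Goreinov and Tyrtyshnikov [13].

**Lemma 9.** A matrix $\hat F$ of rank $k\le r$ can be written as
$$\hat F=r\sum_{j=1}^k\frac{(\hat F\beta_j)(\hat F^\top\alpha_j)^\top}{s_j}.$$
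Here $s_j>0$, the vectors $\alpha_j,\beta_j$ have $\ell_1$ norm at most 1, and $|\hat F\beta_j|_\infty,|\hat F^\top\alpha_j|_\infty\le s_j$.

*Proof.* Choose a $k\times k$ submatrix $G$ of largest absolute determinant. Let $A$ consist of the corresponding full columns of $\hat F$, and $B$ of the corresponding full rows. Then $\hat F=AG^{-1}B$. By Cramer's rule, all entries of $AG^{-1}$ and $G^{-1}B$ lie in $[-1,1]$.

Let $G=\sum_js_jp_jq_j^\top$ be a singular value decomposition. Let $\alpha_j=p_j/\sqrt r$ and $\beta_j=q_j/\sqrt r$, padded with zeros. The identity follows from $G^{-1}=\sum_jq_jp_j^\top/s_j$. Also, $\hat F\beta_j=s_j(AG^{-1})p_j/\sqrt r$ has entries of size at most $s_j$. The bound for $\alpha_j$ is symmetric. ∎

### 4.5 The algorithm

Set
$$\gamma=\frac{\varepsilon}{1200r^3},\qquad\rho=\frac{\gamma}{R^2}.$$
Maintain lists $X\subset K_{\mathcal X}$ and $Z\subset K_{\mathcal Z}$, viewed as matrices with one column per element. Initialize them to the two pools. Repeat the following pass, always with fresh samples.

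1. Measure every entry of $F=X^\top\Theta Z$ to accuracy $\rho/2$. Choose a matrix $\hat F$ of rank at most $r$ that is entrywise within $\rho/2$ of the measurements. Then $|\hat F-F|_\infty\le\rho$.
2. Apply Lemma 9. Put $x_j=X\alpha_j\in K_{\mathcal X}$ and $z_j=Z\beta_j\in K_{\mathcal Z}$. Call $j$ *active* if $s_j\ge\rho$.
3. For each active $j$, apply Lemma 8 to $z_j$, and measure $x^\top\Theta z_j$ to accuracy $\rho$ for each returned $x$. Do the symmetric procedure for $x_j$.
4. Suppose some measurement in step 3 exceeds $5rs_j$ in absolute value. Then append one such returned point to its list and start a new pass.
5. Otherwise, call an active $j$ *large* if $s_j\ge\gamma/r$. For each large $j$, use (2) to find $\hat a_j,\hat b_j$ with $\|\hat a_j-\Theta z_j\|_{\mathcal X}\le\gamma$ and $\|\hat b_j-\Theta^\top x_j\|_{\mathcal Z}\le\gamma$. Stop and output
$$\hat\Theta=r\sum_{j\text{ large}}\hat a_j\hat b_j^\top/s_j .$$

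Abort if no $\hat F$ exists in step 1, or if more than $1+2r\log_2R$ passes are needed.

Run each measurement and lemma with failure probability $\delta'=(\delta/2d)^C$. The number of these operations is polynomial in $d$ and $\log(1/\delta')$. For large $C$, they all succeed with probability at least $1-\delta$. Assume this from now on. In particular, $F$ itself is a valid choice of $\hat F$ in step 1.

### 4.6 Analysis

**Number of passes.** We use the determinant-doubling argument of Awerbuch and Kleinberg [14]. If $\Theta=0$, no point is ever appended. Otherwise, let the columns of $U\in\mathbb R^{d\times r_0}$ be an orthonormal basis of the column space of $\Theta$. Define
$$\Phi(X)=\max_{\chi_1,\dots,\chi_{r_0}\in X}\big|\det(U^\top\chi_1,\dots,U^\top\chi_{r_0})\big| .$$
Hadamard's inequality gives $\Phi\le1$. By Lemma 7, $\operatorname{conv}(\pm U^\top X)$ contains the ball of radius $1/R$. By multilinearity, $\Phi\ge R^{-r_0}$ from the start.

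Suppose $x$ is appended to $X$ because of index $j$. Then
$$|x^\top\Theta z_j|\ge5rs_j-\rho\ge4rs_j .$$
Every old element $\chi$ has
$$|\chi^\top\Theta z_j|\le|F\beta_j|_\infty\le s_j+\rho\le2s_j .$$
Expand $U^\top x=\sum_ic_iU^\top\chi_i$ in a tuple attaining $\Phi$. Since $\Theta z_j$ lies in the span of $U$, the two inequalities give $\sum_i|c_i|\ge2r$. So some $|c_i|\ge2$, and replacing $\chi_i$ by $x$ at least doubles the determinant.

Each list therefore receives at most $r\log_2R$ points, and the algorithm reaches step 5.

**Reduction to the active terms.** In the last pass, define
$$\Theta'=r\sum_{j\text{ active}}(\Theta z_j)(\Theta^\top x_j)^\top/s_j .$$
Then $X^\top\Theta'Z=r\sum_{j\text{ active}}(F\beta_j)(F^\top\alpha_j)^\top/s_j$. Compare this with the expansion of $\hat F$ in Lemma 9.

An inactive term of that expansion has entries of size at most $rs_j<r\rho$. Replacing $\hat F$ by $F$ in an active term changes each entry by at most $r(2s_j\rho+\rho^2)/s_j\le3r\rho$. Hence
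$$|X^\top(\Theta-\Theta')Z|_\infty\le\rho+3r^2\rho\le4r^2\rho .$$
The column and row spaces of $\Theta-\Theta'$ lie within those of $\Theta$. Applying Lemma 7 once on each side gives
$$\|\Theta-\Theta'\|\le4r^2R^2\rho=4r^2\gamma. \tag{6}$$

**Error of each active term.** No point was appended in the last pass. So for each active $j$, the value $t$ in Lemma 8 is at most $5rs_j+\rho\le6rs_j$. Also, $\gamma/R=\sqrt{\gamma\rho}\le\sqrt{\gamma s_j}$. Thus (3) gives
$$\|\Theta z_j\|_{\mathcal X},\ \|\Theta^\top x_j\|_{\mathcal Z}\le30rs_j+4\sqrt{r\gamma s_j}. \tag{7}$$

If $j$ is not large, the right side of (7) is at most $34\sqrt{r\gamma s_j}$. The $j$th term of $\Theta'$ then has norm at most $34^2r^2\gamma$, and this is the cost of omitting it.

If $j$ is large, the right side of (7) is at most $34rs_j$. The error in the $j$th term is then at most
$$\frac r{s_j}\big(68rs_j\gamma+\gamma^2\big)\le69r^2\gamma .$$

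There are at most $r$ terms. Together with (6),
$$\|\hat\Theta-\Theta\|\le4r^2\gamma+34^2r^3\gamma\le\varepsilon .$$

**Number of samples.** Give appended points weight 1. To measure an entry of $F$ whose two elements have weights $w,w'$, query the unweighted pair and multiply the result by $ww'$. This needs $1+\tilde O(w^2w'^2/\rho^2)$ samples.

Each list has $\tilde O(dr)$ elements, and its squared weights sum to $\tilde O(r)$. Step 1 therefore costs
$$\tilde O(d^2r^2+r^2/\rho^2)=\tilde O(r^2d^2/\gamma^2).$$
Step 3 costs $\tilde O(rd^{5/2}/\gamma^2)$, and step 5 costs $\tilde O(rd^2/\gamma^2)$. Over $\tilde O(r)$ passes, the total is
$$\tilde O(r^3d^{5/2}/\gamma^2)=\tilde O(r^9d^{5/2}/\varepsilon^2).\qquad∎$$

## 5. Proof of Theorem 3

We estimate the shared factors and then solve a linear problem of much smaller dimension, as in [1] and in the explore-then-refine method of [2]. As in §4.1, replace $\Theta$ by its projection onto the spans of the arms, so that it has rank $r$.

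The algorithm has three stages and halts at round $T$. Each round has regret at most $2\|\Theta\|$. Each estimate below is run with failure probability $1/(rT^2)$, so failures contribute $O(1)$ to the regret. Assume that none fails.

**Stage 1: find well-conditioned rows and columns.** For $i=1,2,\dots$, apply Theorem 2 with $\varepsilon_i=2^{-i}$. Choose $X\in\mathcal X^r$ and $Z\in\mathcal Z^r$ maximizing $\hat s=\sigma_{\min}(X^\top\hat\Theta Z)$. Stop when $\hat s\ge2r\varepsilon_i$.

Every $r\times r$ submatrix of rewards is estimated to within $r\varepsilon_i$ in operator norm. So the stage has stopped by the time $3r\varepsilon_i\le s_*$. When it stops, $G=X^\top\Theta Z$ satisfies
$$\sigma_{\min}(G)\ge\hat s/2,\qquad \hat s\ge2s_*/3 .$$

The stage needs $n_1=\tilde O(r^{11}d^{5/2}/s_*^2)$ rounds. This also covers stopping at $i=1$, because $s_*\le\sqrt r\,\|\Theta\|\le\sqrt r$. Its regret is at most
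$$2\|\Theta\|\min(T,n_1)\le2\|\Theta\|\sqrt{Tn_1}=\tilde O(r^{11/2}\kappa\,d^{5/4}\sqrt T).$$

**Stage 2: estimate the factors.** Put $A=\Theta Z$ and $B=\Theta^\top X$. Since $\Theta$ has rank $r$ and $G$ is invertible, $\Theta=AG^{-1}B^\top$.

Estimate the $2r$ columns of $A$ and $B$ using (2), with $n=\lceil d^{5/4}\sqrt T/\hat s\rceil$. Each column error is at most $\eta$ in $\|\cdot\|_{\mathcal X}$ or $\|\cdot\|_{\mathcal Z}$, where
$$\eta^2=\tilde O(d^2/n)=\tilde O(\hat s\,d^{3/4}/\sqrt T).$$
This stage takes at most $2r(n+d^2)$ rounds. Its regret is
$$O\big(r\kappa\,d^{5/4}\sqrt T+\min(T,rd^2)\big)=O\big(r\kappa\,d^{5/4}\sqrt T+d\sqrt{rT}\big).$$

**Stage 3: linearize.** We have
$$\Theta=\hat AG^{-1}B^\top+(A-\hat A)G^{-1}\hat B^\top+(A-\hat A)G^{-1}(B-\hat B)^\top .$$
The reward from the first two terms is a linear function of the known features
$$\big((\hat A^\top x)\otimes z,\ \ x\otimes(\hat B^\top z)\big)\in\mathbb R^{2rd}.$$
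The third term has norm at most
$$\zeta=2r\eta^2/\hat s=\tilde O(rd^{3/4}/\sqrt T).$$

Restrict each arm set to a $1/T$-net of itself, in the gauge of its symmetric convex hull. Each net has at most $(3T)^d$ points. The restriction lowers the optimal mean by at most $2/T$.

Run the algorithm of (F6) on the remaining pairs. Its regret is
$$\tilde O\big(d\sqrt{rT}+\zeta T\sqrt{rd}\big)=\tilde O(r^{3/2}d^{5/4}\sqrt T).$$

Since $\kappa\ge r^{-1/2}$, the three stages together have regret $\tilde O(r^6\kappa\,d^{5/4}\sqrt T)$. ∎
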